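\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\cQ{\mathcal{Q}}
\def\cL{\mathcal{L}}
\def\cD{\mathcal{D}}
\def\cO{\mathcal{O}}
\def\fg{\mathfrak{g}}
\def\fb{\mathfrak{b}}
\def\ft{\mathfrak{t}}
\def\fm{\mathfrak{m}}
\def\bfu{\mathbf{u}}
\def\bfv{\mathbf{v}}
\def\pist{\pi_{\rm st}}
\def\la{\langle}
\def\ra{\rangle}
\def\lam{\lambda}
\def\al{\alpha}
\def\vol{\mathrm{vol}}
\def\dia{\hfill$\diamond$}

\begin{document}

\title[Complete Hamiltonian Flows and Hamiltonian Density]{Complete Hamiltonian Flows of Cluster Monomials and Hamiltonian Density for Double Bruhat Cells}
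\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simply connected complex semisimple group with its standard Poisson structure. Lu and Mi proved that the Fomin-Zelevinsky minors on a double Bruhat cell of $G$ have complete Hamiltonian flows with quasi-polynomial integral curves. We prove this for all cluster monomials and all generalized minors, twisted or not. We then show that the functions with such flows generate a Lie algebra containing the Poisson bracket of \emph{any} two regular functions. In type $A$ this Lie algebra is the whole coordinate ring, so every symplectic leaf of $SL(n,\CC)$ has the algebraic Hamiltonian density property. In every type its restriction to a leaf has codimension less than $2^{\operatorname{rank}G}$, and the flows act infinitely transitively on each leaf of positive dimension. The main tool is a generation criterion that holds on every smooth affine symplectic variety.
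\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction}
A Hamiltonian system on a complex affine variety usually escapes to infinity in finite time. The systems that do not are a source of global symmetries, and it is natural to ask how many there are. In this paper an \emph{affine Poisson variety} is a smooth irreducible complex affine variety $X$ with an algebraic Poisson structure $\pi$. It is \emph{symplectic} if $\pi$ is everywhere non-degenerate. For $y\in\CC[X]$ we write $H_y=\{y,-\}$, and we call $y$ \emph{complete} if the flow of $H_y$ exists for all complex times.

Kostant and Wallach \cite{KW} showed that the Gelfand-Zeitlin functions are complete for the linear Poisson structure on square matrices. For the standard quadratic structure, Gekhtman and Yakimov \cite{GY} showed that all minors are complete. The coordinates of their integral curves lie in the algebra $\cQ$ of quasi-polynomials, spanned by the functions $c\mapsto c^je^{\kappa c}$ with $j\geq 0$ and $\kappa\in\CC$. This led Lu and Mi \cite{LuMi} to the notion of a complete Hamiltonian flow with property $\cQ$, whose name we shorten.

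\begin{definition}
A function $y\in\CC[X]$ is \emph{$\cQ$-complete} if it is complete and $f\circ\gamma\in\cQ$ for every integral curve $\gamma$ of $H_y$ and every $f\in\CC[X]$. We denote by $\cL(X)$ the Lie subalgebra of $(\CC[X],\{\,,\})$ generated by the $\cQ$-complete functions. \dia
\end{definition}

Only linear combinations and Poisson brackets, and not products, are allowed in forming $\cL(X)$. The flow of an element of $\cL(X)$ is therefore, where it exists, a limit of compositions of flows of $\cQ$-complete functions \cite[\S4.8]{F:book}.

Let $G$ be a connected and simply connected complex semisimple group with the standard Poisson structure $\pist$, and let $G^{u,v}=BuB\cap B_-vB_-$ be a double Bruhat cell. The main theorem of \cite{LuMi} says that the Fomin-Zelevinsky minors on $G^{u,v}$ are $\cQ$-complete. These are finitely many twisted generalized minors, and for $u=v$ they include the Hamiltonians of the Kogan-Zelevinsky integrable systems \cite{KZ}. Lu and Yu \cite{LuYu} later proved that the generators of any symmetric Poisson CGL extension are $\cQ$-complete. They deduced the same, within each chart, for the coordinates of their Bott-Samelson atlases. Li, Li and Lu \cite{LLL} obtained complete flows for certain integrable systems on linearizations of Poisson varieties with cluster structures.

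In this paper we prove the following for all $u,v$ in the Weyl group (Theorems \ref{th:complete} and \ref{th:main}).
\begin{enumerate}
\item[(A)] All cluster monomials, all generalized minors and all twisted generalized minors on $G^{u,v}$ are $\cQ$-complete. The generalized minors are $\cQ$-complete on the whole of $G$.
\item[(B)] $\cL(G^{u,v})$ contains $\{f,g\}$ for all $f,g\in\CC[G^{u,v}]$. Its restriction to a symplectic leaf $S$ has codimension at most $2^k-1$ in $\CC[S]$, where $k=\dim\ker(1-v^{-1}u)$.
\item[(C)] If all simple factors of $G$ are of type $A$, or if $k=0$, then
\[
\cL(G^{u,v})=\CC[G^{u,v}].
\]
\end{enumerate}
Statement (A) contains the theorem of Lu and Mi. It also gives $\cQ$-complete integrable systems on every $G^{u,v}$, without the condition $u=v$. It is a short consequence of the Laurent phenomenon, and most of our work goes into (B) and (C). We prove their analogs for all $T$-leaves of generalized Bruhat cells, among which are the reduced double Bruhat cells and the open Richardson varieties.

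In the terminology of Andrist and Huang \cite{AH1,AH2}, an affine symplectic variety $S$ has the \emph{algebraic Hamiltonian density property} if the complete functions generate $\CC[S]$ as a Lie algebra. Known examples include $\CC^{2n}$ \cite{F:actions}, Calogero-Moser spaces \cite{AH1}, the tori $(\CC^\times)^{2n}$ \cite{AH2}, and, by recent work of Huang and Kutzschebauch \cite{HK}, cotangent bundles of smooth flexible affine varieties. By (C), all symplectic leaves of $(SL(n,\CC),\pist)$ have this property.

Our main tool is a general criterion (Theorem \ref{th:criterion} and Corollary \ref{co:criterion}): \emph{if the complete functions generate $\CC[S]$ as a commutative algebra, then the Lie algebra they generate contains all Poisson brackets.} The only remaining obstruction lies in the top de Rham cohomology of $S$. The plan of finding a module inside the Lie algebra and enlarging it by transitivity comes from Kaliman and Kutzschebauch \cite{KK}. We carry it out with right ideals of differential operators, which Etingof and Schedler \cite{ES} used to study Poisson traces.

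The paper has two parts. In \S\ref{sec:general} we prove the criterion, apply it to generalized Bruhat cells, and bound the obstruction by an induction on the length of the word. In \S\ref{sec:double} we prove (A), and we transfer the results of \S\ref{sec:general} to double Bruhat cells by the Poisson isomorphisms of \cite{LuMi}.

\subsection{Further studies}
We do not know whether the equality in (C) holds for all cells outside type $A$. Proposition \ref{pr:top} reduces the question to at most $2^k-1$ cohomology classes on a leaf, and Example \ref{ex:Sp4} shows where our argument stops. We also leave open the determination of $\cL(G)$, since the rank of $\pist$ is not constant on $G$.

\subsection{Why are cluster monomials complete?}
Let $X$ be an affine Poisson variety and let $A=\CC[X]$.

\begin{definition}
A non-zero $y\in A$ is \emph{log-diagonal} if $A[y^{-1}]$ is spanned by eigenvectors of the derivation $D_y=y^{-1}H_y$. We also count $0$ as log-diagonal. \dia
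\end{definition}

\begin{lemma}\label{le:complete}
Log-diagonal functions are $\cQ$-complete.
\end{lemma}

\begin{proof}
Let $y\neq0$ be log-diagonal and let $f\in A$. Write $f=\sum_{\kappa\in K}f_\kappa$ in $A[y^{-1}]$, where $K\subset\CC$ is finite and $H_yf_\kappa=\kappa yf_\kappa$. Since $H_yy=0$,
\[
\prod_{\kappa\in K}(H_y-\kappa y)\,f=0.
\]
This is an identity in $A$, so it also holds where $y$ vanishes. If $\gamma$ is a local integral curve through $p\in X$, then $f\circ\gamma$ is killed by $\prod_\kappa(d/dc-\kappa y(p))$, and so is the germ of an element of $\cQ$. Apply this to the coordinates of a closed embedding of $X$ in an affine space. Then $\gamma$ extends to an entire curve with coordinates in $\cQ$. By analytic continuation, the extension satisfies the equations of $X$ and the differential equation.
\end{proof}

The span of the eigenvectors of a derivation is a subalgebra, and the inverse of an invertible eigenvector is an eigenvector. We use these two facts without comment.

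\begin{lemma}\label{le:diag}
1) If $A$ is a Poisson subalgebra of a Laurent polynomial ring $\CC[z_1^{\pm1},\ldots,z_n^{\pm1}]$ with $\{z_i,z_j\}\in\CC z_iz_j$, then every Laurent monomial lying in $A$ is log-diagonal.

2) If $y,y'$ are log-diagonal and $\{y,y'\}\in\CC yy'$, then $yy'$ is log-diagonal.

3) If $A$ is generated by log-diagonal elements, then $zy$ is log-diagonal for every unit $z\in A$ and every log-diagonal $y$.
\end{lemma}

\begin{proof}
1) For such a monomial $y$, the operator $D_y$ is diagonal on the Laurent polynomial ring, and $A[y^{-1}]$ is an invariant subspace.

2) Assume $yy'\neq0$. Both $D_y$ and $D_{y'}$ are diagonalizable on $A[(yy')^{-1}]$. They commute because $\{\log y,\log y'\}$ is constant, and their sum is $D_{yy'}$.

3) For a log-diagonal $y\neq0$, the eigenspaces of $D_y$ grade the domain $A[y^{-1}]$ by the orderable group $(\CC,+)$. Units of such a ring are homogeneous, so $\{y,z\}\in\CC yz$. Thus $A$ is generated by eigenvectors of $D_z$. Hence $z$ is log-diagonal, and 2) applies.
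\end{proof}

\subsection{Notation}\label{ss:notation}
We keep the conventions of \cite{LuMi}. Thus $B,B_-$ are opposite Borel subgroups with unipotent radicals $N,N_-$, and $T=B\cap B_-$ has dimension $r$, character lattice $X(T)$ and Weyl group $W$. Gothic letters denote Lie algebras. For a root $\beta$, let $e_\beta$ be a root vector, normalized so that $h_\beta=[e_\beta,e_{-\beta}]$ is the coroot. The fundamental weights are $\omega_\al$, their sum is $\rho$, and $\overline{w}$ is the standard representative of $w\in W$ \cite{FZ}. For a simple root $\al$, set $p_\al(c)=\exp(ce_\al)\overline{s_\al}$.

For dominant $\lam$, let $\Delta^\lam\in\CC[G]$ be given by $\Delta^\lam(n_-tn)=t^\lam$ on $N_-TN$, and put
\[
\Delta_{w_1\lam,w_2\lam}(g)=\Delta^\lam(\overline{w_1}^{\,-1}g\,\overline{w_2}).
\]
For fundamental $\lam$ these are the generalized minors. The definition extends multiplicatively to all $\lam\in X(T)$, giving rational functions.

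Fix a non-degenerate invariant symmetric form $\la\,,\ra$ on $\fg$, and let $\lam\mapsto\lam^\#$ be the induced isomorphism $\ft^*\to\ft$. With $\{h_i\}$ an orthonormal basis of $\ft$, write
\[
r_{\rm st}=\sum_ih_i\otimes h_i+\sum_{\beta>0}\la\beta,\beta\ra\,e_{-\beta}\otimes e_\beta=\sum\xi\otimes\eta\in\fb_-\otimes\fb.
\]
The bracket of $\pist$ is
\begin{equation}\label{eq:pist}
\{F,f\}=\sum\big(\xi^LF\cdot\eta^Lf-\xi^RF\cdot\eta^Rf\big),
\end{equation}
where $L$ and $R$ indicate left and right invariant vector fields.

When $T$ acts on a variety, $\sigma(\zeta)$ is the vector field generated by $\zeta\in\ft$. A function or form $\phi$ is \emph{homogeneous of weight $\mu$} if $t^*\phi=t^\mu\phi$ for all $t\in T$. For a Poisson algebra $A$, the span of all brackets is denoted by $\{A,A\}$.

\section{A Generation Criterion and Complete Hamiltonian Flows on Generalized Bruhat Cells}\label{sec:general}

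\subsection{The criterion}
Let $S$ be an affine symplectic variety of dimension $2m$, let $A=\CC[S]$, and let $\vol_S$ be the top power of the symplectic form. Recall \cite{Br} the isomorphism with algebraic de Rham cohomology
\begin{equation}\label{eq:HP}
A/\{A,A\}\cong H^{2m}(S),\qquad f\longmapsto[f\,\vol_S].
\end{equation}

\begin{theorem}\label{th:criterion}
Let $f_1,\ldots,f_\ell$ generate $A$ as a commutative algebra. Let $L\subset A$ be a Lie subalgebra that contains $f_i^af_j^b$ for all $a,b\geq0$ whenever $\{f_i,f_j\}=0$, the case $i=j$ included. Then $\{A,A\}\subset L$.
\end{theorem}

We begin with a reduction and two lemmas. We may assume that $m>0$ and that no $f_i$ is constant. Join $i$ and $j$ by an edge if $\{f_i,f_j\}\neq0$. As $S$ is symplectic, every vertex has a neighbor. If $i$ and $j$ lie in different components, then $f_if_j$ has non-zero bracket with each neighbor of $i$ and with each neighbor of $j$. After adding these products to the list of generators, we have:
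\begin{equation}\label{eq:graph}
\text{the graph is connected, and $\CC[f_i]\subset L$ for all $i$.}
\end{equation}
Only \eqref{eq:graph} will be used below. Let $\widetilde H_h$ be the cotangent lift of $H_h$ to $T^*S$.

\begin{lemma}\label{le:ideal}
Let $I\subset\CC[T^*S]$ be a non-zero ideal that is stable under $\widetilde H_h$ for all $h\in L$. Then its zero set $V(I)$ lies in the zero section.
\end{lemma}

\begin{proof}
Let $S^\circ$ be the dense open set on which $\{f_i,f_j\}\neq0$ for all edges $ij$. Let $p\in S^\circ$, with maximal ideal $\fm$, and put $v_i=df_i(p)$. The image $\mathfrak s$ of $L\cap\fm^2$ in
\[
\fm^2/\fm^3=\operatorname{Sym}^2T_p^*S\cong\mathfrak{sp}(T_p^*S)
\]
is a Lie subalgebra, and it contains each $v_i^2$ because $(f_i-f_i(p))^2\in L$.

We show that $v_iv_k\in\mathfrak s$, by induction on the distance from $i$ to $k$. For distance one, use $\{v_i^2,v_k^2\}=4\{v_i,v_k\}v_iv_k$. For greater distance, choose a neighbor $j$ of $k$ that is closer to $i$, and use $\{v_iv_j,v_k^2\}=2\{v_j,v_k\}v_iv_k$. Since the $v_i$ span $T_p^*S$, we get $\mathfrak s=\mathfrak{sp}(T_p^*S)$.

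The $H_{f_i}$ span every tangent space of $S$, and the symplectic group is transitive on non-zero vectors. So the $\widetilde H_h$, $h\in L$, span the tangent space of $T^*S$ at every non-zero covector over $S^\circ$. Their local flows preserve $V(I)$. If $V(I)$ contained such a covector, it would contain an open set, which contradicts $I\neq0$. Finally, local flows of the $\widetilde H_{f_i}$ carry any non-zero covector to one over $S^\circ$.
\end{proof}

Let $\cD$ be the ring of algebraic differential operators on $S$. It is a domain, with $\operatorname{gr}\cD=\CC[T^*S]$. A left $\cD$-module that is finitely generated over $A$ is a vector bundle with a flat connection \cite[Theorem 1.4.10]{HTT}. So is such a right module, after the usual change of side. Since $S$ is connected, the homomorphisms between two such modules form a finite-dimensional space.

\begin{lemma}\label{le:finite}
Let $J$ be a non-zero left or right ideal of $\cD$ with $[H_h,J]\subset J$ for all $h\in L$. Then $\cD/J$ is finitely generated over $A$.
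\end{lemma}

\begin{proof}
The commutator with $H_h$ acts on symbols as $\widetilde H_h$, so Lemma \ref{le:ideal} applies to $\operatorname{gr}J$. By the Nullstellensatz, $\operatorname{gr}J$ contains all symbols of sufficiently high degree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:criterion}]
{\bf Step 1:} \emph{no non-zero element of $\cD$ kills $L$.} The left ideal $J'=\{P\in\cD:P(L)=0\}$ is stable under $[H_h,-]$ for $h\in L$, and $L$ embeds in $\operatorname{Hom}_\cD(\cD/J',A)$. If $J'\neq0$, this space is finite-dimensional by Lemma \ref{le:finite}. That is impossible, as $\CC[f_1]\subset L$.

{\bf Step 2:} \emph{the right ideal $J=\{P\in\cD:P(A)\subset L\}$ is non-zero.} By Step 1, there is $g\in L$ with $H_{f_\ell}\cdots H_{f_1}g\neq0$. Let $R=\CC[t_1,\ldots,t_\ell]$, and define a linear map $\Phi:R\to A$ by
\[
\Phi\big(q_1(t_1)\cdots q_\ell(t_\ell)\big)=\big(q_\ell(f_\ell)H_{f_\ell}\big)\circ\cdots\circ\big(q_1(f_1)H_{f_1}\big)(g).
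\]
Each $q_i(f_i)H_{f_i}$ is the Hamiltonian vector field of a polynomial in $f_i$, so $\Phi(R)\subset L$. By the Leibniz rule there are $c_b\in A$, indexed by multi-indices $b$ with $|b|<\ell$, such that
\begin{equation}\label{eq:Phi}
\Phi(q)=\sum_bc_b\cdot(\partial^bq)(f_1,\ldots,f_\ell),\qquad q\in R.
\end{equation}
Let $I$ be the kernel of $R\to A$, $t_i\mapsto f_i$. Then $\Phi(I^\ell)=0$ and $\Phi(1)\neq0$. Let $j\geq0$ be maximal with $\Phi(I^j)\neq0$, and choose $q_0\in I^j$ with $\Phi(q_0)\neq0$. The map $q\mapsto\Phi(q_0q)$ kills $I$, so it induces a non-zero linear map $P:A\to L$. By \eqref{eq:Phi}, the $\ell$-fold commutators of $P$ with multiplication operators vanish. Hence $P\in\cD$, and $P\in J$.

{\bf Step 3:} \emph{the space $K=\{h\in A:\{h,A\}\subset L\}$ contains a non-constant function.} For $h\in L$ we have $H_hJ\subset J$. Thus Lemma \ref{le:finite} applies to $J$, and left multiplication by $H_h$ is an endomorphism of the right $\cD$-module $\cD/J$. This gives a linear map from $\CC[f_1]$ to the finite-dimensional space $\operatorname{End}_\cD(\cD/J)$. Its kernel contains a non-constant $h$. Applying the zero endomorphism to the class of $1$ gives $H_h\in J$, that is, $h\in K$.

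{\bf Step 4:} \emph{$K=A$.} By the Jacobi identity, $\{L,K\}\subset K$. So Lemma \ref{le:ideal} applies to the ideal generated by the symbols of the $H_h$, $h\in K$. These vector fields therefore span every tangent space, and the $dh$, $h\in K$, generate the $A$-module of $1$-forms.

Let $f,g\in A$, and write $df=\sum_ja_j\,dh_j$ with $a_j\in A$ and $h_j\in K$. From $d^2f=0$ we get $\sum_jda_j\wedge dh_j=0$, and hence $\sum_j\{h_j,a_j\}=0$. Consequently
\[
\{f,g\}=\sum_ja_j\{h_j,g\}=\sum_j\{h_j,a_jg\}\in L.\qedhere
\]
\end{proof}

\begin{corollary}\label{co:criterion}
Suppose that $\CC[S]$ is generated as a commutative algebra by complete functions. Then the Lie algebra generated by the complete functions contains all Poisson brackets. Moreover, $S$ has the algebraic Hamiltonian density property if and only if the classes $[f\,\vol_S]$, with $f$ complete, span $H^{2m}(S)$.
\end{corollary}

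\begin{proof}
Let $f,g$ be complete with $\{f,g\}=0$. On each joint level set, the Hamiltonian vector field of $f^ag^b$ is a constant linear combination of the commuting complete fields $H_f$ and $H_g$. So $f^ag^b$ is complete. Now apply Theorem \ref{th:criterion} and \eqref{eq:HP}.
\end{proof}

\begin{remark}
Let $M$ be a smooth irreducible affine variety of positive dimension whose tangent spaces are spanned by complete algebraic vector fields. Their symbols and the functions on $M$ are complete and generate $\CC[T^*M]$. Also $H^{2\dim M}(T^*M)=0$. Thus Corollary \ref{co:criterion} recovers the Hamiltonian part of \cite[Theorem 1]{HK}. \dia
\end{remark}

\subsection{Generalized Bruhat cells and their $T$-leaves}\label{ss:cells}
Let $\bfu=(s_1,\ldots,s_n)$ be any sequence of simple reflections $s_i=s_{\al_i}$, and put $\theta=s_1\cdots s_n$. The generalized Bruhat cell
\[
\cO^\bfu=Bs_1B\times_B\cdots\times_BBs_nB/B
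\]
is a Poisson submanifold of $F_n=G\times_B\cdots\times_BG/B$, where $F_n$ carries the projection $\pi_n$ of the product Poisson structure on $G^n$. Left translation by $T$ on the first factor preserves $\pi_n$. We identify $\CC^n$ with $\cO^\bfu$ by $x\mapsto[p_{\al_1}(x_1),\ldots,p_{\al_n}(x_n)]$. The \emph{Bott-Samelson coordinate} $x_i$ has weight $\beta_i=s_1\cdots s_{i-1}\al_i$. By \cite{EL} (see \cite[Remark 2.4 and Lemma 2.5]{LuMi}),
\begin{equation}\label{eq:EL}
\{x_i,x_j\}=-\la\beta_i,\beta_j\ra x_ix_j+f_{ij},\qquad f_{ij}\in\CC[x_{i+1},\ldots,x_{j-1}],\quad i<j.
\end{equation}

As in \cite{LuMi}, we give $T\times\cO^\bfu$ the diagonal $T$-action and the Poisson structure $0\bowtie\pi_n$. Its bracket extends that of $\cO^\bfu$ by
\begin{equation}\label{eq:bowtie}
\{t^\lam,t^\mu\}=0,\qquad\{t^\lam,f\}=-\la\lam,\mu\ra\,t^\lam f\quad\text{for $f\in\CC[\cO^\bfu]$ of weight $\mu$.}
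\end{equation}

Put $p(x)=p_{\al_1}(x_1)\cdots p_{\al_n}(x_n)$ and $\cO^\bfu_w=\{x:p(x)\in B_-wB\}$ for $w\in W$. By \cite[Theorem 1.1]{LM}, each non-empty $\cO^\bfu_w$ is smooth and connected and is a \emph{$T$-leaf}, meaning the union of the $T$-translates of one symplectic leaf. The same holds for $T\times\cO^\bfu_w$ \cite[Lemma 2.23]{LuMi}. On $\cO^\bfu_w$ we have the units
\[
y^\lam(x)=\Delta_{w\lam,\lam}(p(x)),\qquad\lam\in X(T).
\]
The set $B_-wB$ is defined in its closure by $\Delta_{w\rho,\rho}\neq0$. Hence $\cO^\bfu_w$ is affine, and its coordinate ring is generated by the $x_i$ and $y^{-\rho}$.

\begin{notation}\label{no:X}
For the rest of \S\ref{sec:general}, $X$ is a non-empty variety of one of the following two kinds, with the indicated lattice $\Lambda$ and units $C^\lam$ for $\lam\in\Lambda$:
\begin{align*}
X&=\cO^\bfu_w,&\Lambda&=\{\lam\in X(T):w\lam=-\theta\lam\},&C^\lam&=y^\lam;\\
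X&=T\times\cO^\bfu_w,&\Lambda&=\{\lam\in X(T):w\lam=\theta\lam\},&C^\lam&=t^{-2w\lam}y^\lam.
\end{align*}
We write $k$ for the rank of $\Lambda$. \dia
\end{notation}

\subsection{Log-diagonal functions and symplectic leaves}
For $w=e$, the next lemma is contained in \cite[Lemma 2.11 and Proposition 2.13]{LuMi}.

\begin{lemma}\label{le:y}
On $\cO^\bfu_w$, the function $y^\lam$ has weight $w\lam-\theta\lam$, and
\[
D_{y^\lam}=-\sigma(w\lam^\#+\theta\lam^\#).
\]
\end{lemma}

\begin{proof}
Put $\lam_i=s_{i+1}\cdots s_n\lam$, so that $\lam_0=\theta\lam$. On $G^n$ consider
\[
F=\Delta_{w\lam,\lam}(g_1\cdots g_n),\qquad E=\prod_{i=1}^n\Delta_{s_i\lam_i,\lam_i}(g_i).
\]
Over $\cO^\bfu_w$, the quotient $F/E$ is $B^n$-invariant, and $E=1$ when all $g_i=p_{\al_i}(x_i)$. So $F/E$ is the pullback of $y^\lam$, which gives the weight.

Let $f$ be the pullback to $G^n$ of a local function on $F_n$. With subscripts marking the factors, we have $\eta^L_if=\eta^R_{i+1}f$ and $\eta^L_nf=0$ for $\eta\in\fb$. Also $\xi_i^LF=\xi_{i+1}^RF$ for all $\xi\in\fg$. The sum of \eqref{eq:pist} over the factors therefore telescopes, and over $\cO^\bfu_w$ it gives
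\[
\{F,f\}=-\sum\xi_1^RF\cdot\eta_1^Rf=-F\,\sigma(w\lam^\#)f.
\]
Here we used that $\Delta_{w\lam,\lam}$ is left $N_-$-invariant on $B_-wB$. On $Bs_iB$, the $i$th factor of $E$ is invariant under $N$ on both sides. Only the Cartan part of $r_{\rm st}$ then contributes to
\[
\{f,E\}=E\sum_{i=1}^n\big((\lam_i^\#)^L_if-(\lam_{i-1}^\#)_i^Rf\big)=-E\,\sigma(\theta\lam^\#)f.
\]
The two formulas together give $D_{y^\lam}$.
\end{proof}

\begin{lemma}\label{le:generators}
Let $z$ be a unit of $\CC[X]$. Then $z$ is log-diagonal. So is $zx_i^ax_j^b$, for all $a,b\geq0$, if $\{x_i,x_j\}=0$ on $X$.
\end{lemma}

\begin{proof}
We first treat $x_i$ on $\cO^\bfu$, by the method of deleting derivations \cite{GL}. On $\CC[x_i^{\pm1},x_{i+1},\ldots,x_n]$, write $D_{x_i}=D_0+D_1$, where both derivations kill $x_i$ and
\[
D_0x_j=-\la\beta_i,\beta_j\ra x_j,\qquad D_1x_j=f_{ij}/x_i,\qquad j>i.
\]
By \eqref{eq:EL}, $D_1$ is locally nilpotent. As $f_{ij}$ has weight $\beta_i+\beta_j$, we have $[D_1,D_0]=\kappa D_1$ with $\kappa=\la\beta_i,\beta_i\ra\neq0$. Thus $D_{x_i}=e^{D_1/\kappa}D_0e^{-D_1/\kappa}$ is diagonalizable on this ring. The same argument applies to $-D_{x_i}$ on $\CC[x_1,\ldots,x_{i-1},x_i^{\pm1}]$. Hence $x_i$ is log-diagonal on $\cO^\bfu$.

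The algebra $\CC[X]$ is generated by the $x_j$, the $y^\lam$ and, in the second case, the $t^\lam$. By Lemma \ref{le:y} and \eqref{eq:bowtie}, the bracket of $y^\lam$ or $t^\lam$ with any of these generators is a constant times their product. It follows that $y^\lam$ and $t^\lam$ are log-diagonal, and that they are eigenvectors of $D_{x_i}$ when $x_i|_X\neq0$. So $x_i$ is log-diagonal on $X$ too. Parts 2) and 3) of Lemma \ref{le:diag} finish the proof.
\end{proof}

More precise descriptions of the symplectic leaves are given in \cite{KZ} for double Bruhat cells and in \cite{LMY} for $w=e$. We need only the following.

\begin{lemma}\label{le:leaves}
The $C^\lam$, $\lam\in\Lambda$, are Casimir functions, of weight $2w\lam$ in the first case of Notation \ref{no:X} and $-2w\lam$ in the second. The symplectic leaves of $X$ are the connected components of their joint level sets. In particular, the leaves are closed affine subvarieties of codimension $k$, and $\sigma(\zeta)$ is tangent to them exactly when $\zeta$ annihilates $w\Lambda$.
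\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{le:y} and \eqref{eq:bowtie}. The $C^\lam$ define a $T$-equivariant map to a $k$-dimensional torus on which $T$ acts transitively, so this map is a submersion. It remains to show that the leaves have codimension at most $k$. As $X$ is a $T$-leaf, it suffices to find a subspace of $\ft$ of codimension $k$ that acts tangentially to the leaves.

In the first case, Lemma \ref{le:y} provides $(w+\theta)\ft$. In the second case, the $D_{t^\lam}$ give the action of all of $\ft$ on the factor $\cO^\bfu_w$. The component of $D_{y^\lam}$ along the factor $T$ is the invariant vector field of $w\lam^\#-\theta\lam^\#$. So $(w-\theta)\ft$ is such a subspace.
\end{proof}

\subsection{Twisted cohomology of $\cO^\bfu_w$ in top degree}
For $0\leq j\leq n$, write $X_{j,w}=\cO_w^{(s_1,\ldots,s_j)}\subset\CC^j$. The product map $\cO^{(s_1,\ldots,s_j)}\to G/B$ is $B$-equivariant, and $\fb+\fb_-=\fg$. Hence this map is transversal to all $B_-$-orbits, and so is its composition with the projection to any $G/P$, $P\supset B$.

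The orbit $B_-wB/B$ is an affine space. The top exterior power of its normal bundle thus has a nowhere vanishing section, unique up to a scalar. Contract $dx_1\wedge\cdots\wedge dx_j$ with the pullback of this section, and multiply by $y^{-\rho}$. The result is a nowhere vanishing top form $\Omega_{j,w}$ on $X_{j,w}$. In this subsection, identities between such forms, or between units, are understood up to non-zero constant factors.

Let $n\geq1$, $\al=\al_n$, $s=s_n$ and $\omega=\omega_\al$, and let $v\in W$ satisfy $v<vs$. Put $Y_j=X_{j,v}\cup X_{j,vs}$. The following is the recursion of Deodhar \cite{De}, with the forms and units carried along.

\begin{lemma}\label{le:recursion}
1) $Y_j$ is smooth and affine, and $X_{j,vs}$ is a smooth, possibly empty, hypersurface in it. The form $\Omega_{j,v}$ has a simple pole along $X_{j,vs}$ with residue $\Omega_{j,vs}$. For simple $\beta\neq\al$, the functions $y^{\omega_\beta}$ on the two pieces form one unit on $Y_j$. On $Y_n=Y_{n-1}\times\CC$, this unit is pulled back from $Y_{n-1}$.

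2) The projection $X_{n,vs}\to X_{n-1,v}$ is an isomorphism. It identifies $y^\lam$ with $y^{s\lam}$, and $\Omega_{n,vs}$ with $\Omega_{n-1,v}$.

3) $X_{n,v}$ is the disjoint union of the hypersurface $Z=X_{n-1,vs}\times\CC$ and an open set $U\cong\CC^\times\times X_{n-1,v}$, where $y^\omega$ is the coordinate on $\CC^\times$. On $Z$, the function $y^\lam$ is the pullback of $y^{s\lam}$. On $U$ one has $\Omega_{n,v}=d\log y^\omega\wedge\Omega_{n-1,v}$.
\end{lemma}

\begin{proof}
Let $P=B\cup BsB$. Then $Y_j$ is the transversal preimage of the affine space $B_-vP/P$. So it is smooth and affine, and contracting $dx_1\wedge\cdots\wedge dx_j$ as above gives a nowhere vanishing top form $\Theta_j$ on it. Since $p_\al(x_n)\in P$, we have $Y_n=Y_{n-1}\times\CC$ and $\Theta_n=dx_n\wedge\Theta_{n-1}$.

Each $g\in B_-vP$ is uniquely $\overline v\,n_-q$, with $q\in P$ and $n_-$ in the unipotent radical of the opposite parabolic subgroup. For $\beta\neq\al$, both $\Delta_{v\omega_\beta,\omega_\beta}(g)$ and $\Delta_{vs\omega_\beta,\omega_\beta}(g)$ equal the value at $q$ of the character $\omega_\beta$ of $P$. This proves the assertions about $y^{\omega_\beta}$.

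Let $\mathbf e$ be a highest weight vector of weight $\omega$. Let $\left(\begin{smallmatrix}a&a^*\\b&b^*\end{smallmatrix}\right)$ be the matrix of $q$ on the span of $\mathbf e$ and $\overline s\,\mathbf e$. Then $a=\Delta_{v\omega,\omega}(g)$ and $b=\Delta_{vs\omega,\omega}(g)$. We mark pullbacks to $Y_j$ by a subscript $j$. The determinant pulls back to the unit $\delta=y^{2\omega-\al}$, a monomial in the $y^{\omega_\beta}$ with $\beta\neq\al$.

The function $a/b$ is a fiber coordinate on the $\mathbb P^1$-bundle $B_-vP/B\to B_-vP/P$, and its zero set is $B_-vsB/B$. Also $y^\omega=a_j$ on $X_{j,v}$, and $y^\omega=b_j$ on $X_{j,vs}$. The definition of the forms now gives
\[
\Omega_{j,v}=\frac{\Theta_j}{y^{\rho-\omega}a_j},\qquad
\Omega_{j,vs}=\frac1{y^{\rho-\omega}b_j}\operatorname{Res}\frac{\Theta_j}{a_j/b_j}=\operatorname{Res}\Omega_{j,v},
\]
which proves 1).

The matrix of $p_\al(c)$ is $\left(\begin{smallmatrix}c&-1\\1&0\end{smallmatrix}\right)$, so
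\[
a_n=a_{n-1}x_n+a^*_{n-1},\qquad b_n=b_{n-1}x_n+b^*_{n-1}.
\]
Where $a_{n-1}=0$, we have $a_n=-\delta/b_{n-1}$, which is the unit $y^{s\omega}$ of $X_{n-1,vs}$. Where $a_{n-1}\neq0$, we may use $a_n$ as a coordinate in place of $x_n$, and then $\Omega_{n,v}=d\log a_n\wedge\Omega_{n-1,v}$. This proves 3). It also shows that $X_{n,vs}=\{a_n=0\}$ projects isomorphically onto $X_{n-1,v}$. On this set $b_n=\delta/a_{n-1}=y^{s\omega}$. Taking the residue of $\Omega_{n,v}$ completes the proof of 2).
\end{proof}

For $\nu\in\ft^*$, define the closed form $d\log y^\nu$ by linearity, and put $\nabla_\nu=d+d\log y^\nu\wedge$. Let $\mathcal H_{n,w}(\nu)$ be the space of regular top forms on $X_{n,w}$ modulo the $\nabla_\nu$-exact ones. For $\lam\in X(T)$, multiplication by $y^\lam$ is an isomorphism
\begin{equation}\label{eq:shift}
\mathcal H_{n,w}(\nu+\lam)\cong\mathcal H_{n,w}(\nu).
\end{equation}

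\begin{definition}
We call $\nu\in\ft^*$ \emph{non-resonant} if $\nu(h_\beta)\notin\ZZ\setminus\{0\}$ for every root $\beta$. \dia
\end{definition}

This condition is $W$-invariant. The division into integral and non-integral steps in the next proof is familiar from monodromic Hecke categories \cite{LY}.

\begin{proposition}\label{pr:twisted}
One has $\dim\mathcal H_{n,w}(\nu)\leq1$ for all $\nu$. If $\nu$ is non-resonant, then the class of $\Omega_{n,w}$ spans $\mathcal H_{n,w}(\nu)$.
\end{proposition}

\begin{proof}
We use induction on $n$, for all $w$ and $\nu$ at once. For $n=0$ the variety is a point or empty. If $ws<w$, apply 2) of Lemma \ref{le:recursion}.

Now let $w=v<vs$, and put $\kappa=\nu(h_\al)$ and $q=\dim X_{n,v}$. The connection $\nabla_\nu$ has no pole along $Z$. The residue sequence for forms with logarithmic poles along $Z$ \cite{Del} therefore gives the exact Gysin sequence
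\[
H^{q-2}(Z,\nabla_\nu)\stackrel{\partial}{\longrightarrow}\mathcal H_{n,v}(\nu)\longrightarrow H^q(U,\nabla_\nu),
\]
in which $\partial[\operatorname{Res}\eta]=[\nabla_\nu\eta]$. By 3) of Lemma \ref{le:recursion} and homotopy invariance, the first term is $\mathcal H_{n-1,vs}(s\nu)$.

Since $Y_{n-1}$ is affine, every top form on $X_{n-1,vs}$ is the residue of $\eta=f\Omega_{n-1,v}$ for some $f\in\CC[Y_{n-1}]$. Pull $\eta$ back to $X_{n,v}$. All terms of $\nabla_\nu\eta$ other than $\kappa\,d\log y^\omega\wedge\eta$ are $q$-forms pulled back from $Y_{n-1}$. They vanish because $\dim Y_{n-1}=q-1$. Hence
\begin{equation}\label{eq:gysin}
\partial[f\Omega_{n-1,vs}]=\kappa\,[f\Omega_{n,v}].
\end{equation}

{\bf Case 1:} $\kappa\notin\ZZ$. The twisted cohomology of the factor $\CC^\times$ of $U$ vanishes, so $H^q(U,\nabla_\nu)=0$ and $\partial$ is onto. Both assertions follow from \eqref{eq:gysin} and the induction hypothesis.

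{\bf Case 2:} $\kappa\in\ZZ$. If $\nu$ is non-resonant, then $\kappa=0$. For the dimension bound we may assume $\kappa=0$ by \eqref{eq:shift}. Then $\partial=0$ by \eqref{eq:gysin}, so $\mathcal H_{n,v}(\nu)$ embeds in
\[
H^q(U,\nabla_\nu)=H^1(\CC^\times)\otimes\mathcal H_{n-1,v}(\nu).
\]
The embedding sends $[\Omega_{n,v}]$ to $[d\log y^\omega]\otimes[\Omega_{n-1,v}]$. Again both assertions follow by induction.
\end{proof}

\subsection{Top cohomology of the symplectic leaves}
Let $S$ be a symplectic leaf of $X$, of dimension $2m$.

\begin{proposition}\label{pr:top}
The space $H^{2m}(S)$ is a sum of subspaces $E_\nu$ of dimension at most one, indexed by $\nu\in\frac12\Lambda/\Lambda$. If $E_\nu\neq0$ and $\nu+X(T)$ contains a non-resonant element, then $E_\nu$ is spanned by $[z\,\vol_S]$ for a unit $z$ of $\CC[X]$.
\end{proposition}

\begin{proof}
Let $\ft_S\subset\ft$ be the annihilator of $w\Lambda$, and let $\zeta_1,\ldots,\zeta_k$ be a basis of a complement. By Lemma \ref{le:leaves},
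\[
\Pi=\sigma(\zeta_1)\wedge\cdots\wedge\sigma(\zeta_k)\wedge\pi^m
\]
is a nowhere vanishing $T$-invariant polyvector field of top degree on $X$. For a form $\phi$ on $X$, let $\iota\phi$ be its contraction with $\sigma(\zeta_1),\ldots,\sigma(\zeta_k)$, restricted to $S$. If $\phi$ has top degree, then $\iota\phi$ is a fixed non-zero multiple of $\phi(\Pi)\vol_S$. As $S$ is closed in $X$, the classes $[\iota\phi]$ of homogeneous top forms $\phi$ span $H^{2m}(S)$.

Let $\phi$ have weight $\mu\in X(T)$. If $\mu(\zeta)\neq0$ for some $\zeta\in\ft_S$, then $\iota\phi$ is exact, by Cartan's formula for $\sigma(\zeta)$ on $S$. Otherwise $\mu\in w\Lambda$, because $\Lambda$ is saturated in $X(T)$. Extend the weight $\pm2w\lam$ of $C^\lam$, and the form $d\log C^\lam$, linearly to $\frac12\Lambda$. There is then a unique $\nu\in\frac12\Lambda$ for which $C^\nu$ has weight $-\mu$. Let $E_\nu$ be the space of all $[\iota\phi]$ with $\phi$ of this weight $\mu$. The units $C^\lam$, $\lam\in\Lambda$, are constant on $S$, so $E_\nu$ depends only on $\nu$ modulo $\Lambda$.

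Put $\nabla=d+d\log C^\nu\wedge$. This operator commutes with $T$. On forms of weight $\mu$ it anticommutes with contraction by each $\sigma(\zeta)$, by Cartan's formula and the choice of $\nu$. Since $d\log C^\nu$ restricts to zero on $S$, we get $\iota\nabla\eta=\pm d\iota\eta$ for $\eta$ of weight $\mu$. Thus $E_\nu$ is a quotient of the weight $\mu$ part of $H^{\dim X}(X,\nabla)$.

For $X=\cO^\bfu_w$, this cohomology group is $\mathcal H_{n,w}(\nu)$. For $X=T\times\cO^\bfu_w$, multiplication by the unit $t^{-2w\nu}$ identifies it with $H^r(T)\otimes\mathcal H_{n,w}(\nu)$. In both cases $\dim E_\nu\leq1$ by Proposition \ref{pr:twisted}.

Suppose that $\nu+X(T)$ contains a non-resonant element. By Proposition \ref{pr:twisted} and \eqref{eq:shift}, $H^{\dim X}(X,\nabla)$ is spanned by a nowhere vanishing form $\phi$. Then $z=\phi(\Pi)$ is a unit of the graded domain $\CC[X]$, so $z$ and $\phi$ are homogeneous. If $E_\nu\neq0$, the weight of $\phi$ must be $\mu$, and $[z\,\vol_S]$ spans $E_\nu$.
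\end{proof}

\subsection{The Lie algebra generated by the $\cQ$-complete functions}
Let $L_X\subset\CC[X]$ be the Lie algebra generated by the units $z$ and by the products
\begin{equation}\label{eq:gens}
z\,x_i^ax_j^b,\qquad z\text{ a unit},\quad a,b\geq0,\quad\{x_i,x_j\}=0\text{ on }X.
\end{equation}
By Lemmas \ref{le:complete} and \ref{le:generators}, these generators are $\cQ$-complete, so $L_X\subset\cL(X)$.

\begin{theorem}\label{th:X}
Let $X$ and $k$ be as in Notation \ref{no:X}.

1) $L_X$ contains $\{\CC[X],\CC[X]\}$.

2) For every symplectic leaf $S\subset X$, the restriction $L_X|_S$ has codimension at most $2^k-1$ in $\CC[S]$.

3) If $k=0$, or if all simple factors of $G$ are of type $A$, then $L_X=\CC[X]$.
\end{theorem}

\begin{proof}
Fix a leaf $S$, and let $T_S\subset T$ be its stabilizer. Since $X=T\cdot S$, a homogeneous function that vanishes on $S$ is zero. We first show that
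\begin{equation}\label{eq:descent}
\text{if $f\in\CC[X]$ is homogeneous and $f|_S\in L_X|_S$, then $f\in L_X$.}
\end{equation}
For a character $\chi$ of $T/T_S$, put $z_\chi(t\cdot p)=t^\chi$, where $t\in T$ and $p\in S$. This function is well defined, and it is regular because $T\times S\to X$ is smooth and surjective. It is a Casimir unit of weight $\chi$. By the form of its generators, $L_X$ is spanned by homogeneous elements and is stable under multiplication by $z_\chi$.

Let $f$ have weight $\mu$, and write $f|_S=\sum_il_i|_S$ with $l_i\in L_X$ of weight $\mu_i$. Projecting to a $T_S$-isotypic component, we may assume that each $\mu-\mu_i$ is trivial on $T_S$. Then $f-\sum_iz_{\mu-\mu_i}l_i$ is homogeneous and vanishes on $S$. This proves \eqref{eq:descent}.

The algebra $\CC[S]$ is generated by the restrictions of the $x_i$ and of finitely many units of $\CC[X]$. If the homogeneous function $\{x_i,x_j\}$ vanishes on $S$, it vanishes on $X$. So Theorem \ref{th:criterion} applies to $L_X|_S$ and gives $\{\CC[S],\CC[S]\}\subset L_X|_S$. Together with \eqref{eq:descent}, this proves 1).

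By \eqref{eq:HP}, $\CC[S]/(L_X|_S)$ is now a quotient of $H^{2m}(S)$. By Proposition \ref{pr:top}, $E_\nu$ maps to zero in it whenever $\nu+X(T)$ contains a non-resonant element. This is so for $\nu=0$, which proves 2).

For $SL(q,\CC)$ we have $X(T)=\ZZ^q/\ZZ(1,\ldots,1)$, and the numbers $\nu(h_\beta)$ are the differences of the coordinates of $\nu$. Any rational $\nu$ can be translated by $X(T)$ so that its coordinates lie in $[0,1)$, and it is then non-resonant. The same can be done in each factor of a product of such groups. Under either hypothesis of 3) we thus have $L_X|_S=\CC[S]$, and \eqref{eq:descent} gives $L_X=\CC[X]$.
\end{proof}

\begin{corollary}\label{co:transitive}
For $G$ of any type and every $q\geq1$, the group generated by the Hamiltonian flows of the functions \eqref{eq:gens} acts $q$-transitively on each symplectic leaf $S\subset X$ of positive dimension.
\end{corollary}

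\begin{proof}
Let $p_1,\ldots,p_q\in S$ be distinct, and choose $g\in\CC[S]$ with $dg(p_i)\neq0$ for all $i$. By prescribing the $2$-jets of $f\in\CC[S]$ at these points, we can make the covectors $d\{g,f\}(p_i)$ arbitrary. By 1) of Theorem \ref{th:X}, the fields $H_h$, $h\in L_X$, acting diagonally, therefore span every tangent space of the manifold of $q$-tuples of distinct points of $S$. This manifold is connected, and the Chow-Rashevskii theorem applies.
\end{proof}

\section{Complete Hamiltonian Flows of Cluster Monomials and Hamiltonian Density for Double Bruhat Cells}\label{sec:double}

\subsection{Generalized minors and the twist map}
We recall some facts from \cite{FZ}. The twist $g\mapsto g'$ is a biregular isomorphism $G^{u,v}\to G^{u^{-1},v^{-1}}$. A \emph{twisted generalized minor} is the pullback of a generalized minor under this map. The Fomin-Zelevinsky minors of \cite{LuMi} are the functions $\Delta_{w_1\omega_\al,w_2\omega_\al}(g')$ for which $w_1$ is a prefix of $u^{-1}$ and $w_2$ is a prefix of $v$.

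Take a shuffle of reduced words of $u$ and $v$, and append $r$ further positions labeled by the simple roots. Let $\al(i)$ be the simple root at position $i$. Let $v_{<i}$ be the product of the letters of $v$ before position $i$, and let $u_{\geq i}$ be the inverse of the product of the letters of $u$ from position $i$ on. Put
\[
\gamma^i=u_{\geq i}\,\omega_{\al(i)},\qquad\delta^i=v_{<i}\,\omega_{\al(i)},\qquad\Delta_i=\Delta_{\gamma^i,\delta^i},\qquad M_i(g)=\Delta_i(g').
\]
By \cite[Theorems 1.2 and 1.9]{FZ}, the $M_i$ are coordinates on an open algebraic torus in $G^{u,v}$. So the $\Delta_i$ are coordinates on an open torus in $G^{u^{-1},v^{-1}}$. By \cite[Theorem 2.6]{KZ}, in the sign convention of \cite{LuMi},
\begin{equation}\label{eq:KZ}
\{M_i,M_j\}=\big(\la\delta^i,\delta^j\ra-\la\gamma^i,\gamma^j\ra\big)M_iM_j,\qquad i\leq j.
\end{equation}
The next lemma is known \cite{GSV1,GSV2}. We include the short proof in our conventions.

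\begin{lemma}\label{le:twist}
On $G$ one has $\{\Delta_j,\Delta_i\}=(\la\delta^i,\delta^j\ra-\la\gamma^i,\gamma^j\ra)\Delta_i\Delta_j$ for $i\leq j$. The twist is anti-Poisson.
\end{lemma}

\begin{proof}
Let $\beta$ be a positive root. If $e_\beta^L\Delta_i\neq0$, then $v_{<i}^{-1}\beta<0$. As $v_{<i}$ is a prefix of $v_{<j}$, also $v_{<j}^{-1}\beta<0$, and so $e^L_{-\beta}\Delta_j=0$. If $e_\beta^R\Delta_i\neq0$, then $u_{\geq i}^{-1}\beta>0$. As $u_{\geq j}$ is a prefix of $u_{\geq i}$, also $u_{\geq j}^{-1}\beta>0$, and so $e^R_{-\beta}\Delta_j=0$. Thus only the Cartan part of $r_{\rm st}$ contributes to \eqref{eq:pist}, which gives the formula. Comparison with \eqref{eq:KZ} gives the second assertion.
\end{proof}

\subsection{Completeness of cluster monomials and of all generalized minors}
By \cite[Theorem 2.10]{BFZ}, $\CC[G^{u,v}]$ is an upper cluster algebra, with an initial extended cluster consisting of the minors $\Delta_i$ of a word for $(u^{-1},v^{-1})$. In particular, it lies in the Laurent polynomial ring of each extended cluster. This cluster structure is compatible with $\pist$ \cite[\S4.3]{GSV2}: any two members $z,z'$ of an extended cluster satisfy $\{z,z'\}\in\CC zz'$. A \emph{cluster monomial} is a monomial in one extended cluster, in which only the frozen variables may have negative exponents.

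\begin{theorem}\label{th:complete}
Let $u,v,w_1,w_2\in W$, and let $\lam$ be dominant.

1) Every cluster monomial is $\cQ$-complete on $G^{u,v}$.

2) $\Delta_{w_1\lam,w_2\lam}$ is $\cQ$-complete on $G$.

3) The functions $\Delta_{w_1\lam,w_2\lam}(g)$ and $\Delta_{w_1\lam,w_2\lam}(g')$ are $\cQ$-complete on $G^{u,v}$.
\end{theorem}

\begin{proof}
Part 1) follows from Lemma \ref{le:complete} and 1) of Lemma \ref{le:diag}.

For 2), let $w_0$ be the longest element of $W$. Choose a shuffle for $(w_0,w_0)$, and a cut in it, such that the letters of the second word before the cut multiply to $w_2$ and the letters of the first word after the cut multiply to $w_1^{-1}$. Given a simple root $\al$, let $i$ be the first position after the cut with $\al(i)=\al$. The letters between the cut and position $i$ fix $\omega_\al$, so $\Delta_i=\Delta_{w_1\omega_\al,w_2\omega_\al}$. Hence $\Delta_{w_1\lam,w_2\lam}$ is a monomial in the $\Delta_i$. Since $G^{w_0,w_0}$ is open in $G$, the algebra $\CC[G]$ lies in the Laurent polynomial ring of the $\Delta_i$. Now apply Lemmas \ref{le:twist}, \ref{le:diag} and \ref{le:complete}.

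For 3), the cell $G^{u,v}$ is a union of symplectic leaves of $G$. So an integral curve $\gamma:\CC\to G$ of $\Delta_{w_1\lam,w_2\lam}$ that meets the cell stays in it. By \cite[Proposition 2.8]{BFZ}, $\CC[G^{u,v}]$ is generated by restrictions of functions on $G$ and by $1/\varphi$, where $\varphi=\Delta_{u\rho,\rho}\Delta_{\rho,v^{-1}\rho}$. The function $\varphi\circ\gamma\in\cQ$ is entire, of exponential type, and without zeros. It is therefore of the form $ae^{bc}$, and its inverse lies in $\cQ$. This settles the untwisted function on every cell. The twisted case follows because the twist is an anti-Poisson isomorphism.
\end{proof}

\begin{corollary}
Every extended cluster on $G^{u,v}$ has monomials that form an integrable system with $\cQ$-complete Hamiltonians.
\end{corollary}

\begin{proof}
By taking products, we may assume that $G$ is simple. Let $z_1,\ldots,z_q$ be the extended cluster, with $\{z_i,z_j\}=\kappa_{ij}z_iz_j$. The matrix $(\kappa_{ij})$ is a scalar multiple of a rational matrix. Indeed, this holds for the initial cluster by Lemma \ref{le:twist}, and a mutation changes the matrix by an integral congruence. Its rank $2m$ is the dimension of the leaves.

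Choose a maximal isotropic subspace of $\QQ^q$ containing $(1,\ldots,1)$. It is spanned by vectors with positive integer entries, and we may select $m$ of them that are independent modulo the kernel of the matrix. The corresponding monomials Poisson commute, and their Hamiltonian vector fields are independent on a dense open set. They are $\cQ$-complete by Theorem \ref{th:complete}.
\end{proof}

\subsection{The Lie algebra $\cL(G^{u,v})$}
Let $\bfu$ and $\bfv$ be reduced words of $u$ and $v$, and let $\bfv^{-1}$ be $\bfv$ read backwards. By \cite[Theorem 3.12]{LuMi}, the Fomin-Zelevinsky embeddings are biregular Poisson isomorphisms
\[
G^{u,v}\cong T\times\cO_e^{(\bfv^{-1},\bfu)},\qquad G^{u,v}/T\cong\cO_e^{(\bfv^{-1},\bfu)},
\]
for $\pist$ and its projection on the left, and the structures of \S\ref{ss:cells} on the right.

\begin{theorem}\label{th:main}
Let $u,v\in W$. Let $X=G^{u,v}$ and $k=\dim\ker(1-v^{-1}u)$, or let $X=G^{u,v}/T$ and $k=\dim\ker(1+v^{-1}u)$, the kernels being taken in $\ft$.

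1) $\cL(X)$ contains $\{f,g\}$ for all $f,g\in\CC[X]$.

2) For every symplectic leaf $S\subset X$, the restriction $\cL(X)|_S$ has codimension at most $2^k-1$ in $\CC[S]$. If $\dim S>0$, the flows of the $\cQ$-complete functions generate a group that is $q$-transitive on $S$ for every $q$.

3) If $k=0$, or if all simple factors of $G$ are of type $A$, then $\cL(X)=\CC[X]$, and every symplectic leaf of $X$ has the algebraic Hamiltonian density property.

In all three statements, the units and the functions \eqref{eq:gens} in the Bott-Samelson coordinates of any one pair of reduced words suffice as generators.
\end{theorem}

\begin{proof}
Apply Theorem \ref{th:X} and Corollary \ref{co:transitive} to the word $(\bfv^{-1},\bfu)$, with $w=e$ and $\theta=v^{-1}u$.
\end{proof}

\subsection{Examples}

\begin{example}
Let $G=SL(2,\CC)$ with $\la\al,\al\ra=2$. For $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, the brackets are
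\begin{gather*}
\{a,b\}=ab,\quad\{a,c\}=ac,\quad\{b,d\}=bd,\quad\{c,d\}=cd,\\
\{b,c\}=0,\quad\{a,d\}=2bc.
\end{gather*}
The open cell $G^{s,s}$ is given by $bc\neq0$. The minors $a$ and $d$ are $\cQ$-complete, but $h=a+d$ is not complete. Along its flow $\dot a=2(a^2-ha+1)$ with $h$ constant, and every non-constant solution has a pole. So the equality $\cL(G^{s,s})=\CC[G^{s,s}]$ cannot be strengthened to the completeness of all functions.

Here $k=1$, and the leaves are the surfaces $ad=1+\kappa c^2$, $c\neq0$, for $\kappa\in\CC^\times$. Their second Betti number is $2$, so the bound $\dim H^{2m}(S)\leq2^k$ of Proposition \ref{pr:top} is attained. \dia
\end{example}

\begin{example}\label{ex:Sp4}
Let $G=Sp(4,\CC)$. Then $X(T)=\ZZ^2$, and the values of $\nu=(\nu_1,\nu_2)$ on the coroots are $\pm\nu_1$, $\pm\nu_2$ and $\pm\nu_1\pm\nu_2$. On the coset $(\frac12,\frac12)+\ZZ^2$, the numbers $\nu_1+\nu_2$ and $\nu_1-\nu_2$ are integers that cannot both vanish. This coset contains no non-resonant element, while the other three cosets in $\frac12\ZZ^2/\ZZ^2$ do. The proof of Theorem \ref{th:X} thus shows that $\cL(G^{u,v})|_S$ has codimension at most one for every symplectic leaf $S$ of $Sp(4,\CC)$. It does not decide whether the codimension is always zero. \dia
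\end{example}

\end{document}
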